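\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,eucal}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Fl}{\mathbb F}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Mf}{\mathfrak M}
\newcommand{\N}{\mathfrak N}
\newcommand{\s}{\mathfrak s}
\newcommand{\W}{\mathbb W}
\newcommand{\Kl}{\mathbb K}
\newcommand{\Op}{\mathcal Op}
\newcommand{\db}{\bar\partial}
\newcommand{\ot}{\otimes}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Finiteness of the Wirtinger Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben-Zvi and Biswas proved that the Klein and Wirtinger maps are finite
on generalized Kummer varieties, and conjectured that they are finite on
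the whole complement of the theta divisor in the moduli space of vector
bundles. We show that on a general curve of any genus $g\geq 2$ the
Wirtinger map is finite if and only if the rank is at most two. For $g$
large the same holds with fixed determinant, for every theta
characteristic. The obstruction is a rank three bundle with exactly one
section, whose theta divisor has fourth order contact with the difference
surface of the curve. We also show that the Klein map can have
positive--dimensional fibers in rank three.
\end{abstract}

\maketitle

\section{Introduction.}

Let $X$ be a smooth connected complex projective curve of genus
$g\geq2$, with canonical bundle $K$ and a theta characteristic $\kappa$.
We write $\Mf_X(n)$ for the moduli space of semistable bundles of rank
$n$ and degree $n(g-1)$, and $\N_X(n)$ for the locus where the
determinant is $\kappa^n$. A bundle outside the theta divisor $\Theta$
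has a Szeg\"o kernel on $X\times X$. The determinant of this kernel
defines the {\em Klein map} $\Kl$. Its expansion to order $n$ along the
diagonal is an oper, and this defines the {\em Wirtinger map} $\W$.

These maps were introduced by Ben-Zvi and Biswas \cite{BB1}. Their main
theorem concerns direct sums of line bundles: on this locus $\Kl$ is
finite for every curve, and $\W$ is finite for a general curve. They
conjectured that both statements extend to all bundles off $\Theta$.

In this paper we find the ranks for which the Wirtinger map is finite.
For a general curve of any genus, {\em $\W$ is finite on
$\Mf_X(n)\sm\Theta$ if and only if $n\leq2$}. For a general curve of
large genus, {\em the same is true on $\N_X(n)\sm\Theta$}, whatever the
choice of $\kappa$. The hypothesis on the genus is needed only in rank
four, where $g\geq8$ suffices, and in rank three. We also show that the
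conjecture for the Klein map fails in rank three. We do not decide the
remaining small genera for $\N_X(3)$ and $\N_X(4)$, nor the finiteness of
the rank two Klein map on special curves.

Both maps factor through the theta linear series
$\N_X(n)\dashrightarrow|n\Theta|$, which is known to behave badly in
higher rank. Raynaud \cite{Ra} found base points for $n$ large. Beauville
\cite{Be} found positive--dimensional fibers for $g=2$ and $n\geq4$, and
these already contradict the conjecture in that genus
(\S\ref{beauville}). In rank three, however, the theta linear series is a
finite morphism for a general curve \cite{Ra} and for every curve of
genus three \cite{Be}. So the failures we find in rank three come from
the passage from the Jacobian to the curve.

Our method is to look for bundles with exactly one section whose theta
function, pulled back to $X\times X$, vanishes to order $n+1$ on the
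diagonal. The Wirtinger oper stays bounded along an arc crossing $\Theta$
transversally at such a bundle. An example in rank three gives examples
in all higher ranks. In rank three the vanishing amounts to a
factorization of a value of a Gaussian map, together with one scalar
equation. We solve these equations first with pencils, which works in
every genus. To prescribe the determinant we solve them again on a nodal
curve, and smooth the solution.

In \S\ref{kernels} we state the main result, Theorem~\ref{main}, and
derive the rank three equations. The two constructions occupy
\S\ref{pencils} and \S\ref{fixed}, which are independent of each other.
In \S\ref{proofs} we treat rank two and complete the proof. The Klein map
is the subject of \S\ref{klein}.

\section{Kernels near the theta divisor.}\label{kernels}

\subsection{Notations.}\label{notations}
We put $E^\vee=E^*\ot K$, write tensor products of line bundles by
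juxtaposition, and call a bundle {\em acyclic} if it has no cohomology.
The diagonal of $X\times X$ is $\Delta$. Sections of $A(D)$ are regarded
as meromorphic sections of $A$. We write $(0,1)$--forms by their
coefficients, and normalize integrals so that $\db(x-y)^{-1}=\delta_y$.

``General'' refers to a nonempty Zariski open set. By Riemann's count of
moduli, on a general curve every nonconstant map to $\Pp^1$ of degree at
most $g$ has at least $3g$ branch points.

\subsection{The Klein and Wirtinger maps.}
Let $E$ be acyclic of rank $n$ and determinant $\xi$. Its Szeg\"o kernel
$\s_E$ is the unique section of $E\boxtimes E^\vee(\Delta)$ with residue
the identity. Then $\Kl(E)=\det\s_E$ is a section of
$$\mathcal M(\xi)\,=\,\xi\boxtimes(K^n\xi^{-1})\,(n\Delta)$$
equal to $1$ on $\Delta$. Let $\Op_n$ be the variety of pairs consisting
of $\xi\in\Pic^{n(g-1)}(X)$ and a section of $\mathcal M(\xi)$ over
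$(n+1)\Delta$ equal to $1$ on $\Delta$. It is identified in
\cite[\S2.6]{BB1} with the space of $\mathrm{GL}_n$--opers. The Wirtinger
map is
$$\W:\Mf_X(n)\sm\Theta\longrightarrow\Op_n,\qquad
E\longmapsto(\det E,\ \det\s_E|_{(n+1)\Delta}).$$

\subsubsection{Theorem.}\label{main}
Let $X$ be a general curve of genus $g\geq2$, and $\kappa$ any theta
characteristic on $X$.
\begin{enumerate}
\item The map $\W$ is finite on $\Mf_X(n)\sm\Theta$ if and only if
$n\leq2$.
\item If $g$ is sufficiently large, $\W$ is finite on $\N_X(n)\sm\Theta$
if and only if $n\leq2$. The failure of finiteness holds for all
$g\geq8$ when $n=4$, and for all $g\geq2$ when $n\geq5$.
\end{enumerate}

\subsubsection{Remark.}
The fiber of $\Op_n$ over $\kappa^n$ is $H^0(K)\times\Op_n^\circ$, where
$\Op_n^\circ$ is the space of $\mathrm{SL}_n$--opers. In \cite{BB1} the
target for $\N_X(n)$ is $\Op_n^\circ$. Part (2) holds with either target.
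Indeed, for $n=2$ the $H^0(K)$--component of $\W$ vanishes because
$E\cong E^\vee$, and a map which is not proper remains so after a
projection.

\subsection{Osculating bundles.}\label{arc}
For any bundle $E$ with $\chi(E)=0$, the theta function of the family
$E(y-x)$ is a section $\vartheta_E$ of $\mathcal M(\det E)$, defined up
to a scalar. Like the determinant of cohomology, it is multiplicative in
exact sequences. By \cite{BB2} (see also \cite[Theorem 4.1.1]{BB1}), in a
holomorphic family it can locally be chosen holomorphically, with
\begin{equation}\label{det}
\vartheta_E\,=\,\theta(E)\det\s_E
\end{equation}
for $E$ acyclic. Here $\theta$ is the theta function of the family. The
restriction $\vartheta_E|_\Delta$ vanishes if $h^0(E)>0$.

Suppose that $n\geq2$ and $h^0(E)=1$, and let $s,s^\vee$ span $H^0(E)$
and $H^0(E^\vee)$. The Higgs field $s\ot s^\vee$ has rank one, so it is
not scalar. By Serre duality there is a traceless endomorphism--valued
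$(0,1)$--form $\alpha$ with $\int s^\vee\alpha s\neq0$. The operators
$\db+t\alpha$ define a family $E_t$ of constant determinant, for which
$\theta(E_t)$ has a simple zero at $t=0$.

\subsubsection{Definition.}
A bundle $E$ of rank $n$ with $\chi(E)=0$ is {\em osculating} if it is
semistable, $h^0(E)=1$, and $\vartheta_E$ vanishes on $(n+1)\Delta$.

\subsubsection{Lemma.}\label{osculating}
Let $E$ be an osculating bundle of rank $n\geq2$ and determinant $\xi$.
\begin{enumerate}
\item The map $\W$ is not proper on the acyclic bundles of rank $n$ and
determinant $\xi$.
\item For every $L\in\Pic^{g-1}(X)$ with $h^0(L)=1$, there is an
osculating bundle of rank $n+1$ and determinant $\xi L$.
\end{enumerate}

\subsubsection{Proof.}
The restriction of $\vartheta_{E_t}$ to $(n+1)\Delta$ is divisible by
$t$. By \eqref{det}, $\W(E_t)$ has a limit as $t\to0$, while $E_t$ tends
to a point of $\Theta$. This proves (1).

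The product of $s^\vee$ with the section of $L$ is nonzero. So by Serre
duality there is an extension $0\to E\to E'\to L\to0$ whose coboundary
$H^0(L)\to H^1(E)$ is nonzero. Then $E'$ is semistable, $h^0(E')=1$, and
$\vartheta_{E'}=\vartheta_E\vartheta_L$ vanishes on $(n+2)\Delta$. \qed

\subsection{Rank three.}\label{rank three}
Let $Q,Q',G$ be line bundles with
$$h^1(Q)=h^1(Q')=1,\qquad h^1(G)=0,$$
$$h^0(Q)=k,\qquad h^0(Q')=k+j,\qquad h^0(G)=j.$$
Choose bases $v_1,\dots,v_k$ of $H^0(Q)$, $h_1,\dots,h_k,p_1,\dots,p_j$
of $H^0(Q')$, and $\eta_1,\dots,\eta_j$ of $H^0(G)$. Assume that
$$N(x,y)\,=\,\sum v_i(x)h_i(y)$$
lies in the kernel of the multiplication map
$\mu:H^0(Q)\ot H^0(Q')\to H^0(QQ')$. Its image under the Gaussian map is
$$w\,=\,\sum h_i\,dv_i\,\in\,H^0(KQQ').$$

Suppose we are given $(0,1)$--forms $a$ and $b$, with values in
$G^\vee Q'^{-1}$ and $GQ^{-1}$, and smooth sections $\gamma_i$ of $G$ and
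$\lambda_i$ of $G^\vee$, such that
\begin{equation}\label{dbar}
\db\gamma_i=-bv_i,\qquad \db\lambda_i=ah_i\qquad(1\leq i\leq k).
\end{equation}
Then $\rho=\sum\gamma_ih_i$ and $\tau=\sum\lambda_iv_i$ are holomorphic
sections of $GQ'$ and $G^\vee Q$.

\subsubsection{Proposition.}\label{criterion}
Suppose that $\ker\mu=\C N$, that $w\neq0$, and that
$$\int a\eta_ip_l=\delta_{il},\qquad \int a\rho=k,\qquad
w=\tau\Big(\rho+\sum\eta_ip_i\Big).$$
Then there is an osculating bundle of rank three with determinant
$KGQQ'^{-1}$.

\subsubsection{Proof.}
Put $L=KQ'^{-1}$. Let $E$ be the smooth bundle $L\oplus G\oplus Q$ with
the holomorphic structure
$$\db_E(\ell,\gamma,q)\,=\,(\db\ell+a\gamma+eq,\ \db\gamma+bq,\ \db q),$$
where the $(0,1)$--form $e$ is still to be chosen. We have $\chi(E)=0$.
The space $H^0(E/L)$ has the basis $(\gamma_i,v_i),(\eta_i,0)$. The
coboundary to $H^1(L)=H^0(Q')^*$ is the pairing
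$$\langle(\gamma,q),h\rangle\,=\,\int(a\gamma+eq)h.$$
By varying $e$ we can add to this any bilinear form in $(q,h)$ which
vanishes on $\ker\mu=\C N$. Since
$\sum_i\langle(\gamma_i,v_i),h_i\rangle=\int a\rho=k$, we can choose $e$
so that our basis of $H^0(E/L)$ is dual to the basis $h_i,p_i$. The
coboundary is then an isomorphism, and $H^0(E)=H^0(L)$ has dimension one.
Hence $H^0(E^\vee)=H^0(KQ^{-1})$.

Next we check semistability. The sections of $E/L$ generate it at a
general point, because
$\sum(\gamma_i,v_i)h_i+\sum(\eta_i,0)p_i=(w/\tau,0)$ is nonzero. A
subbundle $E'\subset E$ with $\chi(E')>0$ must have $h^0(E')=1$ and
$h^1(E')=0$. So it contains $L$, and $H^0(E'/L)$ surjects on $H^1(L)$.
Thus $E'/L$ contains all sections of $E/L$, and $E'=E$, which is absurd.

It remains to compute $\vartheta_E$. Take the family $E_t$ of
\S\ref{arc}. Its first direct image is killed by $t$, so there is no
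obstruction to finding a kernel with residue $t\cdot\mathrm{Id}$. In other
words $t\s_{E_t}$ is holomorphic at $t=0$. Its value there has no pole on
$\Delta$, so
$$\s_{E_t}\,=\,c\,t^{-1}s\boxtimes s^\vee+S+O(t)$$
for a constant $c$. In matrix form $s\boxtimes s^\vee$ has a single
nonzero entry, in row $L$ and column $Q$. By \eqref{det}, $\vartheta_E$
is a constant multiple of
\begin{equation}\label{minor}
s(x)s^\vee(y)\,(S_{GL}S_{QG}-S_{GG}S_{QL}).
\end{equation}
Moreover, the columns $L$ and $G$ of $S(\cdot,y)$ are meromorphic
sections of $E$, with $\db_E$ equal to $(\delta_y,0,0)$ and
$(0,\delta_y,0)$ respectively.

The column $L$ projects to a holomorphic section of $E/L$ whose pairing
with any $h\in H^0(Q')$ is $h(y)$. Using the dual bases, we get
$$S_{QL}(x,y)=N(x,y),\qquad
S_{GL}(x,x)=\Big(\rho+\sum\eta_ip_i\Big)(x).$$
Write the projection of the column $G$ as
$\sum c_i(\gamma_i,v_i)+(\gamma',0)$, where $\db\gamma'=\delta_y$.
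Integrating the first component of $\db_E$ against $h_i$ gives
$$0\,=\,c_i+\int\gamma'\,\db\lambda_i\,=\,c_i-\lambda_i(y).$$
Therefore $S_{QG}(x,x)=\tau(x)$. Finally $S_{GG}$ is $(x-y)^{-1}$ plus a
bounded term. So the bracket in \eqref{minor} has no pole on $\Delta$,
and its value there is $\tau(\rho+\sum\eta_ip_i)-w=0$. Since
$\mathcal M(\det E)$ allows a triple pole, $\vartheta_E$ vanishes on
$4\Delta$. \qed

\subsubsection{The scalar equation.}\label{scalar}
Suppose that $v=(v_i)$ has no zeros, and let $\Ac=\Oo^k/Q^{-1}v$. Define
$I:H^0(KQ\ot\Ac)\to\C$ as follows: lift a section to a smooth section
$\Phi$ of $(KQ)^{\oplus k}$, write $\db\Phi=-\varpi v$, and take
$\int\varpi$. Up to sign this is the coboundary to $H^1(K)$. The vector
$\gamma=(\gamma_i)$ defines a holomorphic section of $\Ac\ot G$, and
\begin{equation}\label{I}
I(\tau\gamma)=\int b\tau=\int a\rho,\qquad I(dv)=\deg Q.
\end{equation}
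The first formula follows from $\int\db(\sum\gamma_i\lambda_i)=0$. For
the second, lift $dv$ to $dv+\sigma v$ using a smooth connection
$\sigma$ on $Q$. The form $\sigma+d\log v_1$ is globally defined, so
$\int\db\sigma=-\deg Q$.

\section{Osculating bundles from pencils.}\label{pencils}

\subsection{The case $k=2$.}
Let $A$ be a base point free line bundle of degree $d$, with
$H^0(A)=\langle v_1,v_2\rangle$ of dimension two. Take $h_1=v_2$ and
$h_2=-v_1$. Then $w=v_2dv_1-v_1dv_2$ cuts out the ramification divisor
$R$ of the pencil.

Choose smooth sections $\chi_i$ of $A^{-1}$ with
$\chi_1v_2-\chi_2v_1=1$. Then $\db\chi_i=-\epsilon v_i$ for a
$(0,1)$--form $\epsilon$ with values in $A^{-2}$. The linear form
$T(\phi)=\int\epsilon\phi$ on $H^0(KA^2)$ is dual to the class of the
extension $0\to A^{-1}\to\Oo^2\to A\to0$. So it does not depend on the
$\chi_i$, and varies holomorphically with the pencil. It vanishes on
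$H^0(A)\cdot H^0(KA)$. Since $(w\chi_1,w\chi_2)$ lifts $dv$, formula
\eqref{I} gives $T(w)=d$. Integration by parts gives
\begin{equation}\label{residue}
T(v_1\phi)=\Res_\beta(\phi/v_2)\qquad
\text{if }v_1(\beta)=0\text{ and }\phi\in H^0(KA(\beta)).
\end{equation}

\subsubsection{Lemma.}\label{pencil criterion}
Let $Q\supset A$, $Q'\supset A$ and $G=KA(-R_0)$, with $R_0$ effective,
have the cohomology required in \S\ref{rank three} for $k=2$. Assume that
$h^0(Q'A^{-1})=1$. Suppose that a linear form $a$ on $H^0(GQ')$ agrees
with $T$ on $H^0(GA)$, and that
$$a(\eta_ip_l)=\delta_{il},\qquad
\rho:=w-\sum\eta_ip_i\in H^0(GA),\qquad T(\rho)=2.$$
Then there is an osculating bundle of rank three with determinant
$KGQQ'^{-1}$.

\subsubsection{Proof.}
By the base point free pencil trick, $\ker\mu\cong H^0(Q'A^{-1})$ is
spanned by $N$. Take the $\chi_i$ holomorphic near the support of $Q/A$,
and put $\gamma_i=\rho\chi_i$, $b=\rho\epsilon$. Represent $a$ by a
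$(0,1)$--form. By hypothesis $a=\epsilon+\db\psi$ for a smooth section
$\psi$ of $G^\vee A^{-1}$. Put $\lambda_1=\psi v_2-\chi_2$ and
$\lambda_2=\chi_1-\psi v_1$. Then \eqref{dbar} holds,
$\sum\gamma_ih_i=\rho$, and $\tau$ is the section $1$ of
$G^\vee A=\Oo(R_0)$. So Proposition~\ref{criterion} applies. \qed

\subsubsection{Proposition.}\label{existence}
A general curve of genus $g\geq2$ carries an osculating bundle of rank
three. If $g\geq8$, it also carries one of rank four with determinant
$K^2$.

\medskip
The proof takes up the rest of this section.

\subsection{Genus two and three.}
For $g=2$ take $A=Q=Q'=K$, and let $R_0$ consist of three Weierstrass
points. Then $G$ is an even theta characteristic, $j=0$, and
$T(w)=2$. So Lemma~\ref{pencil criterion} applies.

For $g=3$ take $A=Q=K(-\beta)$ and $Q'=K$, and choose
$p\in H^0(K)\sm H^0(A)$. The pairs $(\beta,R_0)$, with $R_0\leq R$
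effective of degree four, form a complete curve. The class of
$A^2(-R_0)$ is not constant on all its components, because the product
over the $210$ choices of $R_0$ is $A^{252}K^{-84}$. The theta divisor
being ample, we can choose the pair so that some $\sigma\in H^0(A^2)$ has
divisor $R_0+x+y$. Then $G\cong\Oo(x+y+\beta)$.

We claim that $h^0(G)=1$. Otherwise $A\cong\Oo(x+y+z)$ for some $z$, and
$\Oo(R_0)\cong A(z)$. Since $R$ contains no whole fiber of the pencil,
this forces $z=\beta$, and we may take $p$ to have divisor $R_0$. Write
the plane quartic $X$ as $c_1p^3+c_2p^2+c_3p+c_4=0$, with $c_i$ a form of
degree $i$ in $v_1,v_2$. The condition $R_0\leq R$ says that $c_3$
vanishes on a subscheme of length four of the line $p=0$. So $c_3=0$.
Such quartics have only $10-5=5$ moduli, which proves the claim.

Also $\sigma\notin\Sym^2H^0(A)$. Otherwise $R_0$ would lie in two fibers,
both totally ramified, and there would be at most eight branch points.
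Take $v_1(\beta)=0$. Then $H^0(A^2)=\Sym^2H^0(A)\oplus\C v_1p$, so
\eqref{residue} gives $T(\sigma p)\neq0$. Let $\eta$ be the multiple of
$\sigma\in H^0(G(-\beta))$ with $T(\eta p)=1$. Then $\eta p\in H^0(GA)$
and $T(w-\eta p)=2$. Lemma~\ref{pencil criterion} applies with $j=1$ and
any extension $a$ of $T$.

\subsection{Genus at least four.}
We project a space curve from a chord close to the tangent line at a
hyperosculating point. The space curve is obtained by Sernesi's method of
attaching rational curves \cite{Se}.

\subsubsection{Lemma.}\label{space curve}
Let $r\in\{1,2\}$ and let $X$ be general of genus $g\geq4r$. There are a
line bundle $M$ with $h^0(M)=4$, $h^1(M)=r$, and a point $o$, such that
$|M(-2o)|$ is a base point free pencil ramified at $o$.

\subsubsection{Proof.}
For $g=4$ take $M=K$ and a Weierstrass point $o$. By \S\ref{notations} we
have $h^0(3o)=1$, so $o$ is not a base point of $|K(-2o)|$. A base point
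$x\neq o$ would give a canonical divisor $4o+x+y$, with $2o+x$ and $2o+y$
in the two trigonal pencils. Both rulings of the smooth quadric
containing $X$ would then be tangent to $X$ at $o$, which is impossible.

To this curve in $\Pp^3$ attach $g-4r$ general chords and, if $r=2$, a
general twisted cubic through five general points. These miss the tangent
line at $o$. (The twisted cubics through five general points form a
two--dimensional family, and at most one passes through any further
point.) We obtain a map $f$ of degree $g+3-r$ from a nodal curve of genus
$g$, with $h^0(f^*\Oo(1))=4$.

The bundle $T_{\Pp^3}$ has no $H^1$ on the canonical curve. It restricts
to $\Oo(2)\oplus\Oo(1)^2$ on a line and to $\Oo(4)^3$ on a twisted cubic.
Hence $H^1(f^*T_{\Pp^3})=0$, and $f$ extends to every small deformation
of the nodal curve. The isolated zero $o$ of the Wronskian persists. So
does the open condition that the tangent line at $o$ pulls back to
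exactly $2o$. \qed

\subsubsection{Choice of ramification points.}
Take first $A=M(-2o)$, of degree $d=g+1-r\geq4$, and
$p\in H^0(A(o))\sm H^0(A)$. Consider
$$U_1=H^0(KA(-3o)),\qquad U_2=\{\eta\in H^0(KA(-2o)):T(\eta p)=0\}.$$
Both are hyperplanes in $H^0(KA(-2o))$, of dimension $m=g+d-4$. For $U_2$
this follows from \eqref{residue}, applied to $\eta=v_1\omega$ where
$v_1$ vanishes doubly at $o$ and $\omega\in H^0(K)$ does not vanish
there.

Let $R'$ be the set of ramification points other than $o$. It has at
least $3g-1$ elements. We claim that there is a subset $R_1\subset R'$ of
$m$ points on which no nonzero element of $U_1$ or of $U_2$ vanishes. By
Edmonds' theorem \cite{Ed}, the largest common independent set of two
matroids on $R'$, with rank functions $r_1,r_2$, has size
$\min_S(r_1(S)+r_2(R'\sm S))$. So it suffices to show that
$$\dim U_1(-S)+\dim U_2(-S')\,\leq\,m$$
for every partition $R'=S\sqcup S'$. This is clear if one term is zero.
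Otherwise the line bundles $L_1=KA(-3o-S)$ and $L_2=KA(-2o-S')$ both have
sections, and $\deg L_1L_2\leq g+2d-8$. By Riemann--Roch and Clifford's
theorem,
$$h^0(L_1)+h^0(L_2)\,\leq\,h^0(L_1L_2)+1\,\leq\,
\max(2d-6,\ g/2+d-2)\,\leq\,m.$$
This proves the claim.

\subsubsection{Moving the chord.}
Now let $A=M(-\beta_1-\beta_2)$, with $(\beta_1,\beta_2)$ near $(o,o)$.
After passing to a finite cover of this surface germ, $R_1$ extends to a
family of subdivisors of $R$, away from the $\beta_i$. Put
$$G=KA(-R_1-\beta_1),\qquad G_1=G(-\beta_1-\beta_2).$$
By the choice of $R_1$, the bundle $G_1$ is acyclic. So $h^0(G)=2$ and
$h^1(G)=0$. Choose, holomorphically in the parameters, generators $\eta$
of $H^0(G(-\beta_2))$ and $\eta'$ of $H^0(G(-\beta_1))$, and sections
$p_i\in H^0(A(\beta_i))\sm H^0(A)$ equal to $p$ at $(o,o)$. Again by the
choice of $R_1$, the numbers $T(\eta p_1)$, $T(\eta p_2)$ and
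$T(\eta'p_1)$ are nonzero. Consider the following equation in the fiber
of $KA^2$ at $\beta_1$:
\begin{equation}\label{chord}
T(\eta p_1)\,w(\beta_1)\,=\,(d-4)\,(\eta p_1)(\beta_1).
\end{equation}
When $\beta_1=\beta_2$ the right side vanishes, while the left side
vanishes only at $o$, since $|M|$ has finitely many hyperosculating
points. Thus the zero set of \eqref{chord} contains a curve, and meets
the diagonal only over $(o,o)$. Fix a nearby solution with
$\beta_1\neq\beta_2$. Then $(\eta p_1)(\beta_1)\neq0$, because $G_1$ is
acyclic.

Define a linear form on $H^0(KA^2(-R_1))$ by
$$a(\phi)\,=\,T(\phi)-T(\eta p_1)\,
\frac{\phi(\beta_1)}{(\eta p_1)(\beta_1)}.$$
It agrees with $T$ on $H^0(GA)$. We have $a(\eta p_1)=0$, and $a(w)=4$ by
\eqref{chord}. Put
$$\eta_1=\frac{w(\beta_1)}{(\eta p_1)(\beta_1)}\,\eta+
\frac{\eta'}{T(\eta'p_1)},\qquad \eta_2=\frac{\eta}{T(\eta p_2)}.$$
The section $\eta_1p_2$ of $KA^2$ has a pole at $\beta_2$, so we may
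extend $a$ to $H^0(GM)$ with $a(\eta_1p_2)=0$. Then
$a(\eta_ip_l)=\delta_{il}$. The section $\rho=w-\eta_1p_1-\eta_2p_2$ is
holomorphic and vanishes on $R_1+\beta_1$, and $T(\rho)=a(\rho)=2$.

\subsubsection{Proof of Proposition~\ref{existence}.}
It remains to treat $g\geq4$. Take $r=1$, and apply
Lemma~\ref{pencil criterion} with $Q=A$, $Q'=M$ and $j=2$. This gives the
first assertion.

If $g\geq8$, take $r=2$. The zero divisor of $\s_{G_1^\vee}$ is nonempty
and disjoint from $\Delta$, so each of its components dominates both
factors of $X\times X$. Let $(q,q')$ be a general point of a component,
and put $Q=A(q)$, $Q'=M(q')$. These bundles have the same sections as $A$
and $M$, and $h^0(Q'A^{-1})=1$ since $X$ is not trigonal. So
Lemma~\ref{pencil criterion}, with any extension of $a$, gives an
osculating bundle with determinant $KG_1(q-q')$. The line bundle
$L=G_1^\vee(q'-q)$ has $h^0(L)=1$, and Lemma~\ref{osculating}(2) gives
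the second assertion. \qed

\section{Fixing the determinant in rank three.}\label{fixed}

\subsection{Equations on a nodal curve.}\label{equations}
Pencils do not have enough parameters to reach a prescribed determinant.
We therefore take $j=0$ and $k$ large, and prove the following.

\subsubsection{Proposition.}\label{fixed existence}
Let $X$ be a general curve of sufficiently large genus, and $\kappa$ any
theta characteristic. Then $X$ carries an osculating bundle of rank three
with determinant $\kappa^3$.

\subsubsection{}
Let $\Fl\subset\Pp^{k-1}\times\Pp^{k-1}$ be the flag variety
$v\cdot h=0$. Let $C$ be a connected nodal curve, with dualizing sheaf
$K$, and let $f=(v,h):C\to\Fl$ be a map. Write $Q,Q'$ for the pullbacks
of the two hyperplane bundles, and put $\Ac=\Oo^k/Q^{-1}v$ and
$\Ac'=\Oo^k/Q'^{-1}h$. Given an acyclic line bundle $G$ and sections
$$\gamma\in H^0(\Ac\ot G),\qquad \lambda\in H^0(\Ac'\ot G^\vee),$$
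put $\rho=h\cdot\gamma$, $\tau=v\cdot\lambda$ and $w=h\cdot dv$. The
coboundary $I$ of \S\ref{scalar} makes sense on $C$, and we consider the
equations
\begin{equation}\label{system}
w=\tau\rho\ \text{ in }H^0(KQQ'),\qquad I(\tau\gamma)=k.
\end{equation}
If $C$ is smooth, then smooth lifts of $\gamma$ and $\lambda$ satisfy
\eqref{dbar} for suitable forms $b$ and $a$. Since $G$ is acyclic, giving
$\gamma,\lambda$ is equivalent to giving the cohomology classes of $b,a$.
By \eqref{I}, the equations \eqref{system} are those of
Proposition~\ref{criterion}.

We first solve them on a curve where $\ker\mu$ is large, with a different
constant in place of $k$. Then we attach rational bridges, which cut down
$\ker\mu$ and shift the constant.

\subsection{An auxiliary curve.}
Let $Y\subset\Pp^r$, $r\geq7$, be a smooth complete intersection of $r-1$
cubics. Then $K=\Oo(e)$ with $e=2r-4\geq10$. The genus is
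$1+(r-2)3^{r-1}$, so it can have either parity. The first part of the
next lemma is a variant of Wahl's computation for complete intersections
\cite{Wa}.

\subsubsection{Lemma.}\label{gaussian}
Let $Z,Z'$ be reduced effective divisors on $Y$ of degree at most two.
\begin{enumerate}
\item The multiplication map and the Gaussian map of the pair
$K(-Z),K(-Z')$ are surjective.
\item If $\deg Z=2$, the image of $Y$ under $|K(-Z)|$ lies on a smooth
quadric.
\end{enumerate}

\subsubsection{Proof.}
Start with the pair $\Oo(e-2),\Oo(e-2)$. Multiplication is onto by
projective normality. The image of the Gaussian map contains the
multiples of the forms $x_idx_l-x_ldx_i$, hence the image of
$$H^0(\Omega_{\Pp^r}(2e-4))\longrightarrow
H^0(\Omega_{\Pp^r}(2e-4)|_Y)\longrightarrow H^0(K(2e-4)).$$
The first arrow is onto by the Euler sequence, since the ideal of $Y$ is
generated by cubics. The second is onto since $H^1(\Oo_Y(2e-7))=0$. Now
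multiply tensors by $u(x)u'(y)$, where $u,u'$ are quadrics through $Z$
and $Z'$. The products $uu'$ generate $\Oo_Y(4)(-Z-Z')$, and
$H^1(\Oo_Y(i))=0$ for $i\geq2e-8$. So (1) follows from the base point
free pencil trick.

The blowup of $\Pp^r$ along $Z$ is defined in
$\Pp^r\times\Pp^{r-1}\times\Pp^{r-1}$ by bilinear equations. In it the
cubics give trilinear equations for the strict transform of $Y$. So $Y$,
embedded by $|K(-Z)|$, is a linear section of the Segre--Veronese variety
of multidegree $(e-2,1,1)$. In particular it is cut out as a scheme by
quadrics. A general such quadric is smooth off $Y$ by Bertini's theorem.
It is smooth along $Y$ because the twisted conormal bundle is generated
by the quadrics and has rank at least two. \qed

\subsubsection{}
Every curve has theta characteristics $\kappa_0$ of both parities with
$h^0(\kappa_0)\leq1$ (see \cite{Mu}). Fix one on $Y$. For general points
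$q,q'$ put
$$Q=K(-q),\qquad Q'=K(-q'),\qquad G_0=\kappa_0Q'Q^{-1}.$$
Then $G_0$ is acyclic, $h^1(Q)=h^1(Q')=1$, and $k=g(Y)-1$. A tensor
$N\in\ker\mu$ and classes $a\in H^1(G_0^\vee Q'^{-1})$,
$b\in H^1(G_0Q^{-1})$ determine $w,\tau,\rho$ as in \S\ref{rank three}.

\subsubsection{Lemma.}\label{base}
For every $c\in\C\sm\{0,1\}$ there is a triple $(N,a,b)$ such that:
\begin{enumerate}
\item $w=\tau\rho\neq0$ and $\int a\rho=c$;
\item the map $(N,a,b)\mapsto(w-\tau\rho,\int a\rho)$ to
$H^0(KQQ')\times\C$ is a submersion at this triple;
\item $N$ has rank $k$, and any $N'\in\ker\mu$ for which $N'/N$ is a
symmetric function on $Y\times Y$ is a multiple of $N$.
\end{enumerate}

\subsubsection{Proof.}
Choose general points $z,z'$ and local trivializations there. Let $a,b$
be the classes of $\delta_z$ and $-\delta_{z'}$. Then
$$\tau(x)=N(x,z)\,\s_{G_0^\vee}(x,z),\qquad
\rho(x)=N(z',x)\,\s_{G_0}(x,z').$$
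Put $\nu=\int a\rho=N(z',z)\s_{G_0}(z,z')$. We have $\tau(z)=w(z)$,
$\rho(z)=\nu$, $\rho(z')=-w(z')$ and $\tau(z')=-\nu$. Hence
\begin{equation}\label{two points}
w-\tau\rho\,=\,(1-\nu)w\qquad\text{at $z$ and at $z'$.}
\end{equation}

Let $\Lambda(x,y)=\ell_1(x)\ell_2(y)-\ell_2(x)\ell_1(y)$, for linear
forms $\ell_i$. Tensors of the form $u(x)u'(y)\Lambda^2$ have $w=0$, and
can be nonzero at $(z',z)$. Together with Lemma~\ref{gaussian}(1), this
shows that $w(z),w(z'),\nu$ are independent linear forms on $\ker\mu$.
Choose $N$ with $w(z)=w(z')=0$ and $\nu=c$.

Let $V_1=H^0(Q(-z')\boxtimes Q'(-z)(-\Delta))$. Adding an element of
$V_1$ to $N$ does not change $\tau,\rho,\nu$. By Lemma~\ref{gaussian}(1)
it changes $w$ by an arbitrary section vanishing at $z$ and $z'$. In view
of \eqref{two points} we can thus arrange $w=\tau\rho$. Since $c\neq0$,
both factors are nonzero, which gives (1). The same variations, together
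with \eqref{two points} and $c\neq1$, give (2).

We remain free to add an element of
$V_2=H^0(Q(-z')\boxtimes Q'(-z)(-2\Delta))$, and we add a general one. By
Lemma~\ref{gaussian}(1), the dimension of $V_2$ does not jump when
$(z,z')$ specializes to $(q,q')$. There $V_2$ contains a symmetric tensor
of rank $k-1$, by Lemma~\ref{gaussian}(2). So it contains a tensor of
rank $k-1$ for general $z,z'$. As $N(z',z)\neq0$, the modified $N$ has
rank $k$.

The tensors $u(x)u'(y)\Lambda^2$ in $V_2$ show that this linear system is
not composed with a pencil, and that its only fixed components are
$\Delta$, $z'\times Y$ and $Y\times z$. Since $w\neq0$ and
$N(z',z)\neq0$, Bertini's theorem shows that the divisor of $N$ is
$\Delta$ plus an integral curve. If $N'/N$ were symmetric and
nonconstant, this curve would be its polar divisor, and so would be
symmetric. That would force $Q\cong Q'$, which is false. This proves (3).
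\qed

\subsection{Bridges.}
Fix $m\geq k^2$, and apply Lemma~\ref{base} with $c=k-2m$. Fixing a basis
$v_i$ of $H^0(Q)$, the tensor $N$ defines a map $f:Y\to\Fl$, and so does
every nearby tensor in $\ker\mu$.

Choose $m$ general pairs $\{y,\bar y\}$ of points of $Y$, and let $P^-$
be the set of these $2m$ points. Move each $y\in P^-$ to a nearby point
$y^+=y+\varepsilon_y$, with $\varepsilon_y\neq0$ in a local coordinate.
This gives a second set $P^+$ of $m$ pairs. In either set we write
$\bar y$ for the partner of $y$. Join the two points of each pair by a
copy of $\Pp^1$, which we call a {\em negative} or {\em positive bridge}.
The result is a nodal curve $C$ of genus $g(Y)+2m$.

We extend $f$ over each bridge, with coordinate $x$, by
$$v=v(y)+x\,v(\bar y),\qquad
h=N(y,\bar y)\,h(y)-x\,N(\bar y,y)\,h(\bar y).$$
On a bridge the dualizing sheaf of $C$ is trivial, $Q=Q'=\Oo(1)$, and
\begin{equation}\label{splitting}
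\Ac\cong\Ac'\cong\Oo(1)\oplus\Oo^{k-2},\qquad
f^*T_\Fl\cong\Oo(2)\oplus\Oo(1)^{2k-4}.
\end{equation}
The maps $h:\Ac\to Q'$ and $v:\Ac'\to Q$ are the projections to the first
summand. The first summand of $\Ac$ is spanned by $v(y)$ and $v(\bar y)$.

On $C$ we have
\begin{equation}\label{open}
h^0(Q)=h^0(Q')=k,\qquad \ker\mu=\C N,\qquad H^1(f^*T_\Fl)=0.
\end{equation}
Indeed, sections of $Q$ and $Q'$ on $Y$ extend uniquely over the bridges.
A relation $N'$ on $Y$ holds on a bridge exactly when $N'/N$ takes the
same value at $(y,\bar y)$ and $(\bar y,y)$. So Lemma~\ref{base}(3) and
$m\geq k^2$ give the second assertion. For the third, \eqref{splitting}
reduces us to $Y$, where we use
$$0\to f^*T_\Fl\to(Q\ot\Ac)\oplus(Q'\ot\Ac')\to QQ'\to0.$$
The middle term has no $H^1$, because the Petri map of a line bundle with
$h^1=1$ is injective. The last map is onto on sections because $\mu$ is.
Note that \eqref{open} persists under small changes of $N$.

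We consider line bundles $G$ on $C$ with $G|_Y=G_0(P^-)$, of degree $-1$
on the negative bridges and $+1$ on the positive ones. They are acyclic,
and depend on one gluing parameter in $\C^*$ for each bridge. We have
$G^\vee|_Y=G_0^\vee(P^+)$.

\subsubsection{Lemma.}\label{nodal}
For small $\varepsilon_y$, the equations \eqref{system} have a solution
on $C$ with $f$ and $G$ as above. At this solution the equations have
independent differentials with respect to $N$, the gluing parameters,
$\gamma$ and $\lambda$.

\subsubsection{Proof.}
Let $(N,a,b)$ vary near the triple of Lemma~\ref{base}, and let
$\gamma_0,\lambda_0,\rho_0,\tau_0$ be the associated sections on $Y$. By
\eqref{splitting}, on a negative bridge $\Ac\ot G$ has one section up to
scalar. Its values at $y$ and $\bar y$ are nonzero multiples of
$v(\bar y)$ and $v(y)$. On a positive bridge a section can take arbitrary
values at the two nodes, and has one further parameter. The same holds
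for $\Ac'\ot G^\vee$, with the two kinds of bridges exchanged. So on $Y$
we may put
$$\gamma=\gamma_0+\sum_{y\in P^-}c_y\,v(\bar y)\,\s_{G_0}(\cdot,y),\qquad
\lambda=\lambda_0+\sum_{y\in P^+}c_y\,h(\bar y)\,
\s_{G_0^\vee}(\cdot,y).$$
Any choice of nonzero coefficients $c_y$ determines the gluing
parameters. The sections then extend to $C$, with one free parameter on
each bridge. We solve the equations in three steps, transversally at each
step.

First, $w=\tau\rho$ must hold at the nodes. There $w$ vanishes as a
section of $KQQ'$ on $C$, since it comes from a K\"ahler differential. On
$Y$, the section $\rho$ has true poles at $P^-$ and $\tau$ has true poles
at $P^+$. So the conditions are $\rho|_{P^+}=0$ and $\tau|_{P^-}=0$,
which are linear equations for the $c_y$. After multiplication by
$\varepsilon_y$, the equation $\rho(y^+)=0$ reads
$$u_yc_y+\varepsilon_y\Big(\rho_0(y^+)+
\sum_{y'\in P^-\sm\{y\}}u_{yy'}c_{y'}\Big)=0.$$
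The coefficients are holomorphic at $\varepsilon=0$, where
$u_y=N(\bar y,y)\neq0$. Since $\rho_0(y)\neq0$, the unique solution has
$c_y$ equal to $\varepsilon_y$ times a holomorphic unit. The equations
for $\tau$ are solved in the same way.

Second, $KQQ'$ has degree two on each bridge, so one equation remains
there. On a negative bridge $\rho$ is a nonzero constant, and the free
parameter adds to $\tau$ an arbitrary section vanishing at both nodes. So
the equation determines this parameter. Positive bridges are symmetric.

Third, we are left with $w-\tau\rho\in H^0(Y,K_YQQ')$ and
$I(\tau\gamma)$, as functions of $(N,a,b)$ and $\varepsilon$. The first
is holomorphic at $\varepsilon=0$, with value $w-\tau_0\rho_0$. We claim
that the second is also holomorphic, with value $\int a\rho_0+2m$. On $Y$
the form $\tau\gamma$ has poles only at $P^+$. It depends holomorphically
on $\varepsilon$ and equals $\tau_0\gamma_0$ at $\varepsilon=0$, so its
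residues vanish there. On a bridge, $\tau\gamma-dv$ is killed by $h$.
Thus it is a section of $\Oo(1)^{k-2}$, determined by its residues at the
two nodes. On a negative bridge these are zero, so the bridge can be
detached, and contributes $I(dv)=1$. What remains is a holomorphic family
of sections on the union of $Y$ with the positive bridges, and this
family of nodal curves extends over $\varepsilon=0$. There all residues
vanish, and $I$ is the sum of $\int a\rho_0$ and a contribution $1$ from
each positive bridge. This proves the claim.

Since $c+2m=k$, Lemma~\ref{base}(1),(2) and the implicit function theorem
finish the proof. \qed

\subsection{Smoothing.}
Contract the bridges of $C$ and take the versal deformation of the
resulting stable curve. Make a base change so that the nodes have
equations $xy=t_i^2$, and blow up the singular loci $x=y=t_i=0$. We get a
family $\mathcal C\to B$ with central fiber $C$, and exceptional divisors
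$\mathcal E_i$. By \cite{Co}, there is a line bundle on $\mathcal C$
which restricts to $\kappa_0$ on $Y$, has degree one on each bridge, and
is a theta characteristic of the parity of $\kappa_0$ on the smooth
fibers. Let $\mathcal K$ be its twist by the divisors $\mathcal E_i$ of
the negative bridges. Then $\mathcal K|_Y=\kappa_0(P^-)$, and
$\mathcal K$ has the same degrees as $G$ on the bridges.

\subsubsection{Proof of Proposition~\ref{fixed existence}.}
For the data of Lemma~\ref{nodal}, the bundles $GQQ'^{-1}$ and
$\mathcal K|_C$ differ only in their gluing parameters. Their degree on
each bridge is $\pm1$. So the group $(\C^*)^{2m}$ of automorphisms of the
bridges acts simply transitively on these parameters. The equations
\eqref{system} are invariant under pullback by automorphisms. We may
therefore normalize the solution, and all the variations used in
Lemma~\ref{nodal}, so that $G=\mathcal KQ'Q^{-1}$.

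Now consider the space of triples $(f,\gamma,\lambda)$ on the fibers of
$\mathcal C\to B$, with $G$ defined to be $\mathcal KQ'Q^{-1}$. It is
smooth over $B$ at our solution, because $f^*T_\Fl$, $\Ac\ot G$ and
$\Ac'\ot G^\vee$ have no $H^1$. The equations \eqref{system} form a
section of a vector bundle on this space, transversal to zero along the
central fiber. So they have a nearby solution on every nearby fiber.

On a smooth fiber, \eqref{open} persists by semicontinuity, and
$h^1(Q)=h^1(Q')=1$ by Riemann--Roch. Also $G$ is acyclic and $w\neq0$.
Proposition~\ref{criterion} gives an osculating bundle with determinant
$K\mathcal K=\mathcal K^3$.

Such bundles thus exist over a nonempty analytic open set in the moduli
space of spin curves of genus $g(Y)+2m$, of either parity. Their
existence is a constructible condition, and the even and odd spin moduli
spaces are irreducible \cite{Co}. Taking $r=7,8$ and all $m\geq k^2$
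covers every sufficiently large genus. \qed

\section{The finiteness theorem.}\label{proofs}

\subsection{Ranks one and two.}
We differentiate along the moduli of the curve, in the spirit of the
approach of Arbarello and Cornalba \cite{AC} to Petri's conjecture.
Formula \eqref{variation} below is a form of the relation between
$d\log\theta$ and the Szeg\"o kernel found in \cite{BB2} (see also
\cite{BS}). We prove it directly, since we need it for families with
unstable special fiber.

\subsubsection{Proposition.}\label{rank two}
For $X$ general and $n\leq2$, the map $\W$ is finite on
$\Mf_X(n)\sm\Theta$.

\subsubsection{Proof.}
Finiteness spreads out from the generic fiber. So we may take $X$ to be
the generic curve, over an algebraic closure $\Bbbk$ of the function
field of the moduli space. Since $\Mf_X(n)\sm\Theta$ is affine, it
suffices to prove properness. Let $R=\Bbbk[[t]]$, and let $E$ be an
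acyclic bundle over $\Bbbk((t))$ such that $\W(E)$ extends over $R$. We
must extend $E$ to an acyclic bundle, allowing extraction of a root of
$t$.

In a local coordinate and a frame of $E$, write
$$\s_E(x,y)\,=\,(x-y)^{-1}+F_1(y)+F_2(y)(x-y)+\cdots.$$
Under change of frame, $F_1$ transforms as a connection matrix. By
hypothesis $\tr F_1$ is regular at $t=0$, in the frames of any extension
$\mathcal E$ of $E$ over $R$. If $n=2$, so is $\tr F_2+\det F_1$.

Let $\delta$ be either $\partial_t$ or a $\C$--derivation of $\Bbbk$
acting on coefficients. Fix a point $o\in X(\Bbbk)$, with coordinate $x$
and a frame of $\mathcal E$. Lift $\delta|_\Bbbk$ to the affine curve
$X\sm o$, and then lift $\delta$ to an operator $D$ on
$V=H^0((X\sm o)_R,\mathcal E)$ satisfying the Leibniz rule. Near $o$ we
have
$$D=\delta+u\partial_x+\psi,\qquad
u\in\Bbbk((x)),\quad\psi\in\mathfrak{gl}_n(R((x))),$$
where $u\partial_x$ represents the Kodaira--Spencer class of
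$\delta|_\Bbbk$. If $\ell$ is the length of $H^1(\mathcal E)$, we claim
that
\begin{equation}\label{variation}
\Res_o\tr(\psi F_1+uF_2)+\ell\,\delta(t)/t\,\in\,R.
\end{equation}

Let $\pi$ denote the polar part at $o$. It embeds $V$ in
$H=x^{-1}R[x^{-1}]^n$, with cokernel $H^1(\mathcal E)$. After inverting
$t$, the inverse of this embedding is $1+A$, where
$$(A\phi)(x)\,=\,\Res_{y=0}\big(\s_E(x,y)-(x-y)^{-1}\big)\phi(y).$$
Transported to $H[t^{-1}]$, the operator $D$ is the sum of an operator
preserving $H$ and the finite rank operator $\pi(u\partial_x+\psi)A$. The
trace of the latter is the residue in \eqref{variation}. Choose a basis
$e_i$ of $H$ with $\pi V=\bigoplus t^{\ell_i}Re_i$. Since $D$ preserves
$V$, the $i$th diagonal entry of the finite rank operator is
$-\ell_i\delta(t)/t$ modulo $R$. Summing over $i$ gives
\eqref{variation}.

We now choose $\mathcal E$ so that $F_1$ is regular. For $n=1$ any
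extension will do. For $n=2$, a cyclic vector gives a rational frame in
which
$F_1=\left(\begin{smallmatrix}0&c_0\\1&c_1\end{smallmatrix}\right)$. Let
$m\geq0$ be minimal such that $t^mc_1$ and $t^{2m}c_0$ are regular along
$t=0$. After extracting a square root of $t$, we may assume that $m$ is
an integer. Rescaling one frame vector gives
$$t^mF_1\,=\,\begin{pmatrix}0&t^{2m}c_0\\1&t^mc_1\end{pmatrix}.$$
This frame spans a lattice at the generic point of the special fiber. It
determines a reflexive, hence locally free, extension $\mathcal E$.

Suppose $m>0$. Then $t^mF_1$ reduces modulo $t$ to a global Higgs field
$\varphi$, which is not nilpotent by the minimality of $m$. By hypothesis
$\tr\varphi=0$, and $t^{2m}\tr F_2$ reduces to $-\det\varphi$. Multiply
\eqref{variation} by $t^{2m}$, for $\delta$ a derivation of $\Bbbk$. We
find $\Res_o(u\det\varphi)=0$. The Kodaira--Spencer classes span
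$H^1(K^{-1})$, so the quadratic differential $\det\varphi$ vanishes. This
is a contradiction.

Thus $F_1$ is regular. Now \eqref{variation}, with $\delta=\partial_t$
and $u=0$, gives $\ell/t\in R$. So $\ell=0$, and $\mathcal E$ is acyclic.
\qed

\subsection{Proof of Theorem~\ref{main}.}

\subsubsection{Proof of (1).}
Finiteness for $n\leq2$ is Proposition~\ref{rank two}. By
Proposition~\ref{existence} and Lemma~\ref{osculating}(2), there are
osculating bundles of every rank $n\geq3$. By Lemma~\ref{osculating}(1),
$\W$ is not finite in these ranks. \qed

\subsubsection{Proof of (2).}
Finiteness for $n\leq2$ follows from (1), since $\N_X(n)$ is closed in
$\Mf_X(n)$. For $n\geq3$ we need an osculating bundle with determinant
$\kappa^n$. For $n=3$ this is Proposition~\ref{fixed existence}, and for
$n=4$ it is Proposition~\ref{existence}.

For $n\geq5$, note that every line bundle $\zeta$ of degree $2g-2$ is a
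product of two line bundles of degree $g-1$ with $h^0=1$. Indeed, in
$\Pic^{g-1}(X)$ the intersection $\Theta\cap(\zeta-\Theta)$ is nonempty
of dimension at least $g-2$, while the singular locus of $\Theta$ has
dimension at most $g-3$. So, starting from any osculating bundle of rank
three, Lemma~\ref{osculating}(2) produces one of rank $n$ with arbitrary
determinant. \qed

\section{The Klein map and theta functions.}\label{klein}

\subsection{Rank three.}
By \eqref{det}, the kernel $\Kl(E)$ is determined by the restriction of
the theta function $\alpha\mapsto\theta(E\ot\alpha)$ to the surface $X-X$
in the Jacobian. On some curves this restriction has too few parameters.

\subsubsection{Proposition.}\label{klein three}
Let $X$ be hyperelliptic of genus three, and let $\kappa$ be the
hyperelliptic line bundle. Then the Klein map on $\N_X(3)\sm\Theta$ has
fibers of positive dimension.

\subsubsection{Proof.}
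Consider the bundles $E=\operatorname{End}_0(V)\ot\kappa$, with $V$
semistable of rank two and trivial determinant. They form a
six--dimensional family in $\N_X(3)$, since a representation of
$\pi_1(X)$ in $\mathrm{SO}(3)$ has finitely many lifts to
$\mathrm{SU}(2)$.

The general member is acyclic. To see this, put $U=H^0(\kappa)$. Then
$H^1(\kappa)=U^*\cong U$, and cup product identifies
$H^1(\Oo)=\Sym^2U^*$ with $\mathfrak{sl}(U)\cong\mathfrak{sl}_2$. Deform
$V=\Oo^2$ in the direction of the Casimir tensor in
$H^1(\Oo)\ot\mathfrak{sl}_2$. The resulting map $H^0(E)\to H^1(E)$ is the
action of this tensor on $U\ot\mathfrak{sl}_2$. Its eigenvalues are
proportional to $1$ and $-2$. So it is invertible, and no section of $E$
survives the deformation.

Let $\Theta_\kappa\subset\Pic^0(X)$ be the symmetric theta divisor of
$\kappa$. Since $\kappa(x-y)=\Oo(x+\iota y)$, where $\iota$ is the
hyperelliptic involution, we have $X-X=\Theta_\kappa$. For acyclic $E$ in
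our family, $\theta(E\ot\alpha)$ is a section of $\Oo(3\Theta_\kappa)$
which does not vanish at the origin. It is even, because $E\cong E^\vee$.
As $\kappa$ is an even theta characteristic, the even sections form a
space of dimension $(3^3+1)/2=14$ (see \cite[\S4.6]{BL}). This space
contains the products of the equation of $\Theta_\kappa$ with the eight
independent sections of $\Oo(2\Theta_\kappa)$, and these vanish on $X-X$.
So the restrictions to $X-X$, taken up to scalar, lie in a $\Pp^5$. Thus
$\Kl$ maps a six--dimensional variety to one of dimension at most five.
\qed

\subsubsection{Remark.}\label{beauville}
In genus two the map $\N_X(n)\dashrightarrow|n\Theta|$ has
positive--dimensional fibers for every $n\geq4$ \cite[Theorem A]{Be}. No
divisor in $|n\Theta|$ contains all the $n$--torsion points, because the
theta group acts irreducibly on this base point free system. So a torsion
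twist of such a fiber avoids $\Theta$, and is contracted by $\Kl$.
Together with Proposition~\ref{klein three}, this shows that the Klein
map can be finite for all curves only if $n\leq2$. For $n=2$ it is finite
on a general curve by Theorem~\ref{main}, since $\W$ factors through it.

\end{document}
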